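\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
\newcommand{\bq}{\mathbf q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Quasi-periodic solutions of NLS with Liouvillean Frequency\\ and Forcing of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

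\noindent{\bf Abstract:} For the defocusing cubic NLS on the circle, driven by an arbitrary analytic quasi-periodic potential, we construct linearly stable solutions which are quasi-periodic up to a global phase. The potential need not be small and the frequency is prescribed: it may be any Diophantine or weak Liouvillean vector, or $(\alpha,1)$ with any irrational $\alpha$.

\medskip
\noindent{\bf R\'esum\'e:} Pour l'\'equation de Schr\"odinger cubique d\'efocalisante sur le cercle, soumise \`a un potentiel analytique quasi-p\'eriodique quelconque, nous construisons des solutions lin\'eairement stables, quasi-p\'eriodiques \`a une phase globale pr\`es. Le potentiel n'est pas suppos\'e petit et la fr\'equence est prescrite: elle peut \^etre diophantienne, faiblement liouvillienne, ou \'egale \`a $(\alpha,1)$ avec $\alpha$ irrationnel arbitraire.

\section{Introduction}

KAM theory for Hamiltonian PDEs began with the work of Kuksin \cite{Ku} and Wayne \cite{Wa}. It has since reached periodic boundary conditions, higher space dimension and multiplicative potentials, see \cite{CW,Bo,EK,BB}. For an equation forced with a frequency $\omega\in\R^d$, its results usually carry three restrictions. The forcing is small. The frequency, or a coefficient of the equation, is a parameter, and some of its values are discarded. Finally $\omega$ is Diophantine, $|k\cdot\omega|\ge\gamma|k|^{-\tau}$ for $k\in\Z^d\setminus\{0\}$, or at least satisfies Brjuno's condition
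\[\sum_{n\ge0}2^{-n}\max_{0<|k|\le2^n}\ln\frac1{|k\cdot\omega|}<\infty .\]

Xu, You and Zhou \cite{XYZ} call \emph{Liouvillean} the vectors for which this series diverges, and they showed that the third restriction can be relaxed. Let $q_n$ be the denominators of the continued fraction of $\alpha$. Their \emph{weak Liouvillean} vectors are the $\bar\omega=(\alpha,1,\bar\omega_2)$ such that
\begin{equation}\label{WL}
\limsup_{n\to\infty}\frac{\ln\ln q_{n+1}}{\ln q_n}<\infty
\end{equation}
and the Diophantine inequality holds for all $k$ with a nonzero component along $\bar\omega_2$. For the Dirichlet problem with a small forcing of frequency $\xi\bar\omega$, and for $\xi$ in a Cantor set, they obtain a smooth solution with that frequency.

What can be said about one given equation, whose forcing is large, whose frequency cannot be adjusted, and where $\alpha$ may violate \eqref{WL}? We answer this question for NLS in a driven potential. We first describe the frequencies.

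Let $\cW$ be the set of $\omega\in\R^d$, $d\ge1$, for which there are $\gamma>0$ and $\tau,\beta\ge1$ with
\begin{align}
\max(|k\cdot\omega|,|k'\cdot\omega|)&\ge\gamma(|k|+|k'|)^{-\tau}&&\text{for linearly independent }k,k'\in\Z^d,\label{W1}\\
|k\cdot\omega|&\ge\gamma\exp(-|k|^\beta)&&\text{for }k\in\Z^d\setminus\{0\}.\label{W2}
\end{align}
Here $|k|=\sum|k_i|$. The set $\cW$ contains all Diophantine vectors and all nonzero multiples of weak Liouvillean vectors (Section \ref{s21}).

Let $\T=\R/2\pi\Z$, and let $\la\cdot\ra$ be the mean in $x\in\T$. Consider
\begin{equation}\label{NLS}
iu_t=-u_{xx}+|u|^2u+V(\omega t,x)u,\qquad x\in\T .
\end{equation}
The mass $\mu=\la|u|^2\ra$ is conserved. A \emph{relative response solution} is a solution of the form
\[u(t,x)=e^{-i\phi(t)}U(\omega t,x),\qquad \dot\phi(t)=\nu(\omega t),\qquad U\in C^\infty(\T^d\times\T,\mathbb C),\quad \nu\in C^\infty(\T^d,\R).\]
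Its density, current, energy and Sobolev norms are quasi-periodic with frequency $\omega$. We call it \emph{linearly stable} if every solution of the linearized equation that is tangent to the sphere of mass $\mu$ stays at bounded $L^2$ distance from the line $i\R u(t)$. Our main result is as follows.

\begin{Theorem}\label{T1}
Let $V:\T^d\times\T\to\R$ be any real analytic function.
\begin{enumerate}
\item[(i)] Let $\omega\in\cW$. For every $\mu>0$ outside a set of finite Lebesgue measure, \eqref{NLS} has a linearly stable relative response solution of mass $\mu$.
\item[(ii)] Let $\omega=(\alpha,1)$, where $\alpha$ is any irrational number. For all large $n$, the same conclusion holds for every $\mu\in[q_n^5,\exp(q_n^{1/17})]$ outside a set of measure at most $\exp(-q_n^{1/17})$.
\end{enumerate}
These solutions satisfy $|U|^2=\mu+\la V\ra-V+O(1/\mu)$.
\end{Theorem}

The method also applies to a small forcing of general form. There it gives solutions without a phase factor, for every irrational $\alpha$, with a threshold that does not depend on $\alpha$.

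\begin{Theorem}\label{T2}
Let $v:\T\to\R$ be real analytic, and let $F(\theta,x,u,\bar u)$ be real valued and real analytic near $\T^2\times\T\times\{0\}$. There is $\epsilon_0=\epsilon_0(v,F)>0$ with the following property. For every irrational $\alpha\in(0,1)$, every $0<\epsilon<\epsilon_0$, and every $\mu\in[0,1]$ outside a set of measure at most $\exp(-|\ln\epsilon|^{1/2})$, the equation
\begin{equation}\label{NLS2}
iu_t=-u_{xx}+(v(x)+\mu)u+\epsilon\,\partial_{\bar u}F(\alpha t,t,x,u,\bar u),\qquad x\in\T,
\end{equation}
has a solution $U(\alpha t,t,x)$ with $U\in C^\infty$ and $\sup|U|\le C\epsilon^{3/5}$. All solutions of the linearized equation are bounded in $L^2$.
\end{Theorem}

Some comments are in order.

Equation \eqref{NLS} contains neither a small parameter nor an external one, since the mass belongs to the initial data. Theorem \ref{T1} applies, for instance, to $V=10^3(\cos t\cos x+\cos\alpha t\,\sin2x)$ for every real $\alpha$; a rational $\alpha$ is the case $d=1$ of (i). If $\omega$ is Diophantine, then $\phi(t)$ is a linear function plus a smooth function of $\omega t$, so $u$ itself is quasi-periodic. For general $\omega$ a phase factor has to be allowed. Indeed, adding a function $V_0(\theta)$ to $V$ multiplies all solutions by $\exp(-i\int_0^tV_0(\omega s)\,ds)$, which need not be almost periodic. The proof of Theorem \ref{T1} uses that the equation is one dimensional, defocusing and gauge invariant, and we do not treat a large additive force.

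For superlinear oscillators it is classical that large amplitude makes a forcing of any size perturbative, see Morris \cite{Mo} and Levi--Zehnder \cite{LZ}. For PDEs, large quasi-periodic forcing has been treated when it oscillates rapidly and its frequency lies in a Cantor set \cite{FM,BFMT}. We do not know of an earlier result of the type of Theorem \ref{T1}(i), even for Diophantine $\omega$ with $d\ge2$.

In finite dimension, results for every irrational $\alpha$ are due to Avila--Fayad--Krikorian \cite{AFK} and Hou--You \cite{HY} for linear systems, and to Wang--You--Zhou \cite{WYZ} for forced oscillators. They extend to PDEs with finitely many elliptic directions \cite{WCS}. It is explained in \cite[Section 5.1]{XYZ} that the argument of \cite{WYZ} breaks down when there are infinitely many normal frequencies, and the result there assumes \eqref{WL}. Theorems \ref{T1}(ii) and \ref{T2} need no such condition. What makes this possible is that the frequency $1$ is commensurate with the eigenvalues $j^2$. This cannot be exploited if the length of $\omega$ is the parameter.

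Finally, a word on the method. The mass moves all high normal frequencies at almost the same speed, so it is poorly suited to second Melnikov conditions on their differences. We impose no such conditions. Resonances between differences are absorbed by rotations, as in Eliasson's work \cite{E1,E2}. The Liouvillean resonance is then removed by Floquet's theorem, as in \cite{HY}, which is also the origin of Lemma \ref{elim}. The remaining conditions follow from monotonicity of eigenvalues, an idea used in \cite{BB}. The new points are a scheme which combines these steps in infinite dimension while preserving monotonicity, the treatment of arbitrarily large jumps of $q_n$ (Lemmas \ref{div} and \ref{high}), and the analysis of the large mass limit in the Appendix.

\section{Preliminaries}

From now on, either $\omega\in\cW$, or $\omega=(\alpha,1)$ with $\alpha$ irrational. Unless stated otherwise, constants $C$ and the word ``large'' depend only on $d,\gamma,\tau,\beta$ and a bound for $|\omega|$. For $\omega=(\alpha,1)$ we put $\gamma=\tau=\beta=1$ and do not assume \eqref{W2}.

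\subsection{Best approximations}\label{s21}

For $d=2$ the identity
\[(k_1k_2'-k_2k_1')\omega_2=k_1(k'\cdot\omega)-k_1'(k\cdot\omega)\]
gives \eqref{W1} with $\gamma=|\omega_2|$ and $\tau=1$. We also recall that
\begin{equation}\label{cf}
|k_1\alpha+k_2|\ge\frac1{2q_n}\qquad\text{if }k\ne0\text{ and }|k_1|<q_n .
\end{equation}
These two facts give \eqref{W1} and, under \eqref{WL}, also \eqref{W2}, for integer vectors with no component along $\bar\omega_2$. Hence weak Liouvillean vectors lie in $\cW$.

For $K\ge1$ let $\bq(K)$ minimize $|k\cdot\omega|$ over $0<|k|\le K^4$, and put $\delta(K)=|\bq(K)\cdot\omega|$. The vector $\bq(K)$ is primitive. By \eqref{W1},
\begin{equation}\label{rank1}
|k\cdot\omega|\ge\gamma(2K^4)^{-\tau}\qquad\text{if }|k|\le K^4\text{ and }k\notin\Z\bq(K).
\end{equation}

\subsection{Regular scales}

We say that $K$ is \emph{regular} if $\delta(K)\ge\exp(-K^{1/4})$. For $\omega=(\alpha,1)$ and large $n$, the number $(q_n-1)^{1/4}$ is regular by \eqref{cf}.

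\begin{Lemma}\label{scales}
For every large $N$ there is a regular $K\ge N$ for which one of the following holds:
\begin{enumerate}
\item[(A)] $K\le N^{20\beta}$;
\item[(B)] $\omega=(\alpha,1)$, $\ \bq(K)=\pm(q,-p)$ with $1\le q\le N^4$, and $\delta(K)=\exp(-K^{1/4})$.
\end{enumerate}
If $\omega\in\cW$, one can achieve (A).
\end{Lemma}

\begin{proof}
Let $\omega\in\cW$ and $N'=N^{20\beta}$. If $|\bq(N')|\le N^4$, then $N'$ is regular by \eqref{W2}. Otherwise $\bq(N)\notin\Z\bq(N')$, and \eqref{rank1} at scale $N'$ shows that $N$ is regular.

Let $\omega=(\alpha,1)$. If $N$ is regular, take $K=N$. If not, define $K>N$ by $\exp(-K^{1/4})=\delta(N)$. By \eqref{W1}, every $k\notin\Z\bq(N)$ with $|k|\le K^4$ has $|k\cdot\omega|\ge(2K^4)^{-1}>\delta(N)$. Thus $\bq(K)=\pm\bq(N)$ and (B) holds.
\end{proof}

\section{An Infinite Dimensional KAM Theorem}

Both theorems will follow from an abstract result, for which we need some notation.

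Let the index $j$ run over $\Z$ or over $\Z\setminus\{0\}$, and let $\sigma=\pm$. We consider complex sequences $Z=(z_j^\sigma)$, and call $Z$ \emph{real} if $z_j^-=\overline{z_j^+}$ for all $j$. Let $\cX_s$ be the space of sequences with $\sup(1+|j|)^s|z_j^\sigma|<\infty$. For vectors and matrices we set
\[|Z|=\sup(1+|j|)^4|z^\sigma_j|,\qquad |P|=\sup\big(1+\big||j|-|l|\big|\big)^4|P^{\sigma\sigma'}_{jl}| .\]
Then $|PP'|\le C|P||P'|$, and $P$ acts on $\cX_4$, $\cX_2$ and $\ell^2$ with norm at most $C|P|$. The $\ell^2$ norm and its operator norm are written $\|\cdot\|$. Functions of $x$ with Fourier coefficients in $\cX_4$ form an algebra. Multiplication by such a function has finite norm $|\cdot|$, and so does a rank one operator made of two such functions.

For vector or matrix valued functions on $\T^d$ we put $|f|_r=\sum_k|\hat f(k)|e^{r|k|}$. The truncation to $|k|\le K$ is $\mathcal T_K$, so that
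\begin{equation}\label{tail}
|(1-\mathcal T_K)f|_{r/2}\le e^{-rK/2}|f|_r .
\end{equation}

Let $\Sigma=\diag(\sigma)$, $D=\diag(\sigma j^2)$ and $\partial_\omega=\omega\cdot\partial_\theta$. A matrix $L$ is \emph{Hamiltonian} if $\Sigma L$ is Hermitian and $iL$ preserves real vectors. A matrix $G$ is \emph{symplectic} if it is invertible, preserves real vectors, and $G^*\Sigma G=\Sigma$. For functions of $\theta$ and $\mu$, these properties are required at real arguments. The substitution $\zeta=G(\omega t)\zeta'$ changes the system $i\dot\zeta=L(\omega t)\zeta$ into the one with matrix
\[G\star L=G^{-1}LG-iG^{-1}\partial_\omega G .\]
Identities that involve $D$ are understood between operators from $\cX_4$ to $\cX_2$.

We study the equation for an invariant torus and its linearization,
\begin{equation}\label{F}
\cF_\mu(Z):=-i\partial_\omega Z+DZ+\cN(\theta,Z;\mu)=0,\qquad L_\mu(Z):=D+\partial_Z\cN(\theta,Z;\mu).
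\end{equation}
The parameter $\mu$ lies in an interval $I$ with $1\le|I|\le M$. We assume the following.
\begin{enumerate}
\item[(H1)] For each $0<r\le1/M$, the maps sending $(Z(\cdot),\mu)$ to $\cN(\cdot,Z(\cdot);\mu)$ and to $\partial_Z\cN(\cdot,Z(\cdot);\mu)$ are holomorphic on $\{|Z|_r<1\}\times\{\dist(\mu,I)<1\}$, and bounded by $M$ in the norm $|\cdot|_r$. At real arguments, $i\cN$ is real and $\partial_Z\cN$ is Hamiltonian.
\item[(H2)] At real arguments there is a number $\eta=\eta(\theta,Z,\mu)\in\R$ such that
\[|(\partial_Z\cN)^{++}_{jl}-\eta\delta_{jl}|\le M/(1+|j|)\qquad\text{whenever }|j|=|l|.\]
\end{enumerate}

Given a large $K_0$, define for $n\ge1$, with $t=K_{n-1}$,
\begin{equation}\label{seq}
R_n=\frac1{r_n}=\exp(t^{3/10}),\quad N_n=\exp(t^{1/3}),\quad \kappa_n=\exp(-t^{2/5}),\quad \rho_n=\exp(-t^{1/2}).
\end{equation}
Then let $K_n$ be given by Lemma \ref{scales} with $N=N_n$. In the list $R_n,\ N_n,\ \kappa_n^{-1},\ \rho_n^{-1},\ \exp(K_n^{1/4})$, each term exceeds any fixed power of the preceding one once $K_0$ is large. Moreover $r_nK_n\ge K_n^{3/4}$. We use these facts without further mention.

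\begin{Definition}\label{approx}
An \emph{$n$-th approximation} on an interval $I_n\subset I$ is a function $Z_n(\theta;\mu)$ which is holomorphic in $\mu$ on the complex $5\rho_n$-neighbourhood of $I_n$, is real at real arguments, and has the following properties.
\begin{enumerate}
\item[(a)] On that neighbourhood, $|Z_n|_{r_n}+|\partial_\mu Z_n|_{r_n}\le\frac12-\rho_n$ and $|\cF_\mu(Z_n)|_{r_n}\le\rho_n^4$.
\item[(b)] For real $\theta$ and $\mu\in I_n$, we have $\frac{d}{d\mu}\Sigma L_\mu(Z_n(\theta;\mu))\ge M^{-1}+\rho_n$ as operators on $\ell^2$.
\item[(c)] For each $\mu\in I_n$ there is a symplectic $G_n(\theta)$ such that
\[G_n\star L_\mu(Z_n)=\diag(\sigma\lambda_j(\mu))+P_n,\qquad |P_n|_{r_n}\le\rho_n,\qquad |G_n^{\pm1}|_{r_n}\le R_n,\]
and $\|G_n^{\pm1}(\theta)\|\le3-\rho_n^{1/2}$ for real $\theta$. The $\lambda_j$ are real $C^1$ functions on $I_n$ with $|\lambda_j-j^2|\le R_n$ and $R_n^{-1}\le\lambda_j'\le R_n$.
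\end{enumerate}
\end{Definition}

\begin{Theorem}\label{KAM}
Assume (H1) and (H2). Let $K_0$ be large, let $M\le R_1$, and suppose that there is a first approximation $Z_1$ on $I$. Then for all $\mu\in I$ outside a set of measure at most $2/N_1$, equation \eqref{F} has a real solution $Z\in C^\infty(\T^d,\cX_4)$ with $\sup_\theta|Z-Z_1|\le2\rho_1^3$. Moreover every solution of $i\dot\zeta=L_\mu(Z)(\omega t)\zeta$ satisfies $\|\zeta(t)\|\le9\|\zeta(0)\|$ for all $t$.
\end{Theorem}

\begin{Remark}
No regularity of $G_n$ in $\mu$ is required, and the $\lambda_j$ may coincide. Double eigenvalues therefore cause no difficulty.
\end{Remark}

\subsection{Main ideas of the proof}

In each step we freeze the frame $G_n$ at one good value of $\mu$. We solve the nonlinear equation up to Fourier order $K_n$ by a contraction, and we remove all nonresonant terms of the new linearization at once. By \eqref{rank1}, after a rotation of each mode the remaining terms depend only on the angle $\bq(K_n)\cdot\theta$. Floquet's theorem then makes them constant.

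This last step shrinks the strip of analyticity to about $\exp(-CK_n^{1/4})$. The new error is below $\exp(-K_n^{1/2})$, which is far smaller, so the limit is $C^\infty$. Passing to the resonant terms is an averaging, so positivity in (b) makes the new $\lambda_j$ increase with $\mu$.

In case (B) of Lemma \ref{scales}, $K_n$ admits no bound in terms of $K_{n-1}$. However, the relevant numbers $k\cdot\omega$ then lie very near $\Z/q$, and all high $\lambda_j$ nearly agree modulo $\Z/q$. The number of conditions on $\mu$ is therefore controlled by $N_n$ alone.

\subsection{The infinite induction}

\begin{Proposition}\label{step}
Assume (H1) and (H2), let $K_0$ be large and $M\le R_1$. Let $Z_n$ be an $n$-th approximation on $I_n$. There is a set $\mathcal O\subset I_n$ with $|I_n\setminus\mathcal O|\le1/N_n$ and the following property. Every interval $I_{n+1}\subset I_n$ of length at most $\rho_n$ that meets $\mathcal O$ carries an $(n+1)$-th approximation $Z_{n+1}$, and $|Z_{n+1}-Z_n|_{r_n}\le\rho_n^3$.
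\end{Proposition}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{KAM}}

Start from $I_1=I$. Split each interval $I_n$ into disjoint intervals with lengths in $[\rho_n/2,\rho_n]$, keep those which meet $\mathcal O$, and apply Proposition \ref{step} to them. At most $1/N_n$ is lost from each $I_n$. For $n\ge2$ there are at most $2M/\rho_{n-1}$ such intervals, so the total loss is at most
\[\frac1{N_1}+\sum_{n\ge2}\frac{2M}{\rho_{n-1}N_n}\le\frac2{N_1}.\]
Every other $\mu$ lies in a nested sequence of intervals $I_n$. The $C^m$ norm of $Z_{n+1}-Z_n$ is at most $C_mR_n^m\rho_n^3$, which is summable for each $m$. Thus $Z_n$ converges in $C^\infty(\T^d,\cX_4)$, and by (a) the limit $Z$ solves \eqref{F}.

For real $\theta$, the matrix $G_n\star L_\mu(Z)$ differs from a constant real diagonal matrix by at most $C\rho_n$ in the norm $\|\cdot\|$. Hence $\|\zeta(t)\|\le9e^{C\rho_n|t|}\|\zeta(0)\|$ for every $n$. Letting $n\to\infty$ finishes the proof.\qed

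\subsection{Proof of Theorem \ref{T1}}

Here constants may depend on $V$. Let $\Pi_0g=g-\la g\ra$. For a function $w=w_1+iw_2$ of zero mean put
\begin{equation}\label{cm}
c=\sqrt{\mu-\la|w|^2\ra},\qquad m=2cw_1+\Pi_0(|w|^2+V).
\end{equation}
Then $c+w$ has mass $\mu$, and $|c+w|^2+V=\mu+\la V\ra+m$. Consider the equation
\begin{equation}\label{red}
i\dot w=-w_{xx}+\Pi_0\big(m(c+w)\big)-\frac{\la mw_1\ra}{c}\,w=\partial_{\bar w}h,\qquad h=\la|w_x|^2\ra+\tfrac12\la m^2\ra .
\end{equation}
It implies $c\dot c=-\operatorname{Im}\la\bar w\,i\dot w\ra=c\la mw_2\ra$. It follows that
\begin{equation}\label{lift}
u=e^{-i\phi}(c+w),\qquad \dot\phi=\mu+\la V\ra+\la mw_1\ra/c,
\end{equation}
solves \eqref{NLS}. Thus \eqref{red} is the flow of \eqref{NLS} at mass $\mu$, modulo the phase.

We diagonalize the quadratic part of $h$ at $V=0$ by Bogoliubov's transformation. Let $b$ be the Fourier multiplier $b_j=(1+2\mu/j^2)^{1/4}$, $j\ne0$, and set
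\[w=b^{-1}\operatorname{Re}z+i\,b\operatorname{Im}z,\qquad z=\sum_{j\neq0} z_j^+e^{ijx},\qquad \bar z=\sum_{j\neq0} z_j^-e^{-ijx}.\]
This change is symplectic, and
\[\la|w_x|^2\ra+2\mu\la w_1^2\ra=\sum_{j\ne0}\Omega_j|z_j^+|^2,\qquad \Omega_j=|j|\sqrt{j^2+2\mu}.\]
In these variables, the equation for a solution $w(\omega t,x)$ of \eqref{red} has the form \eqref{F}. The following lemma is proved in the Appendix.

\begin{Lemma}\label{start}
Let $K_0$ be large and regular, let $K_0^{8\tau+10}\le\mu_0\le\exp(K_0^{1/4})$, and let $I=[\mu_0,2\mu_0]$. Then (H1) and (H2) hold with $M=\mu_0^C$. There is a first approximation on $I$, and it satisfies $\sup|m|\le C/\mu_0$.
\end{Lemma}

Since $\mu_0^C\le R_1$, Theorem \ref{KAM} applies. For $\mu\in I$ outside a set of measure $2\exp(-K_0^{1/3})$, it gives a solution $w\in C^\infty(\T^d,C^2(\T))$ of \eqref{red}, still with $m=O(1/\mu)$. Reading $w_{xx}$ from the equation repeatedly shows that $w$ is $C^\infty$. By \eqref{lift} we obtain a relative response solution with the stated density.

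A solution of the linearization of \eqref{NLS} that is tangent to the mass sphere has the form $e^{-i\phi}(\delta c+\delta w)-i\,\delta\phi\,u$. Here $\delta w$ solves the linearization of \eqref{red}, and $|\delta c|\le C\|\delta w\|_{L^2}$. Linear stability follows from the last assertion of Theorem \ref{KAM}.

For (i), Lemma \ref{scales} provides, for every large $\mu_0$, a regular $K_0$ with $\mu_0^{1/C}\le K_0\le\mu_0^{1/(8\tau+10)}$. The exceptional measures are summable over dyadic values of $\mu_0$. For (ii), take $K_0=(q_n-1)^{1/4}$ and recall that $\tau=1$. The interval in the statement lies in $[K_0^{18},\exp(K_0^{1/4})]$. It is covered by at most $CK_0^{1/4}$ intervals $I$, which gives the bound.\qed

\subsection{Proof of Theorem \ref{T2}}

Write $u=s\sum_{j\in\Z}z_j^+e^{ijx}$ with a small fixed $s>0$. Then \eqref{NLS2} takes the form \eqref{F} with $I=[0,1]$, and (H1) holds with some $M=M(v,F)\ge2$. Condition (H2) holds because $\partial_Z\cN$ consists of multiplication operators.

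We diagonalize $-\partial_x^2+v$ as follows. Fix $J$ large in terms of $v$, and use the blocks $\{|j|\le J\}$ and $\{\pm j\}$, $j>J$. Lemma \ref{elim} below, with $k=0$ and divisors at least $J$, removes the entries between different blocks. We then diagonalize each block. This gives a constant matrix $G_1$, unitary and symplectic, with $|G_1^{\pm1}|\le C(v)$. The eigenvalues satisfy $|\lambda_j^0-j^2|\le C(v)$.

Define $K_0$ by $\rho_1^5=\epsilon$. For small $\epsilon$, the function $Z_1=0$ is a first approximation, with this $G_1$ and with $\lambda_j=\lambda_j^0+\mu$. Indeed, $\cF_\mu(0)$ and $P_1$ are $O(\epsilon)$, and $\frac d{d\mu}\Sigma L_\mu(0)=1$. Apply Theorem \ref{KAM}, whose threshold is uniform in $\alpha\in(0,1)$. We have $2/N_1\le\exp(-|\ln\epsilon|^{1/2})$ and $\rho_1^3=\epsilon^{3/5}$. Smoothness in $x$ follows as before.\qed

\section{Proof of Proposition \ref{step}}

\subsection{Homological equation}

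A \emph{site} $(k,j,\sigma,l,\sigma')$ labels the coefficient $\hat P^{\sigma\sigma'}_{jl}(k)$ of a matrix function. For $\Lambda=\diag(\sigma\lambda_j)$, the operator $\mathcal DY=[\Lambda,Y]-i\partial_\omega Y$ multiplies this coefficient by the \emph{divisor}
\[k\cdot\omega+\sigma\lambda_j-\sigma'\lambda_l .\]
A set of sites is \emph{symmetric} if, with each site, it contains $(-k,l,\sigma',j,\sigma)$ and $(-k,j,-\sigma,l,-\sigma')$. The projection onto a set of sites has norm at most one. If the set is symmetric, the projection preserves Hamiltonian matrices.

\begin{Lemma}\label{elim}
Let $\Lambda-D$ be bounded. Let $\Pi$ be the projection onto a symmetric set of sites with $|k|\le K$, on which all divisors have modulus at least $\kappa$. If $|P|_r\le\epsilon\le\kappa/C$, there is $Y=\Pi Y$ with $|Y|_r\le2\epsilon/\kappa$ and
\[e^Y\star(\Lambda+P)=\Lambda+P',\qquad \Pi P'=0,\qquad |P'-(1-\Pi)P|_r\le C\epsilon^2/\kappa .\]
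Holomorphic dependence of $\Lambda$ and $P$ on a parameter passes to $Y$ and $P'$. If $\Lambda$ and $P$ are Hamiltonian, then $e^Y$ is symplectic and $P'$ is Hamiltonian. If $P$ is block diagonal for some partition of the indices, then so are $Y$ and $P'$, and only divisors inside the blocks matter.
\end{Lemma}

\begin{proof}
For $W=\Pi W$ put $Y=-\mathcal D^{-1}W$, so that $|Y|_r\le|W|_r/\kappa$. We have
\[e^Y\star\Lambda=\Lambda+\int_0^1e^{-tY}(\mathcal DY)e^{tY}dt.\]
Hence $e^Y\star(\Lambda+P)=\Lambda+P-W+\mathcal Q(W)$, where
\[\mathcal Q(W)=e^{-Y}Pe^Y-P-\int_0^1(e^{-tY}We^{tY}-W)\,dt .\]
On the ball $|W|_r\le2\epsilon$, the map $\mathcal Q$ is bounded by $C\epsilon^2/\kappa$ and has Lipschitz constant $C\epsilon/\kappa$. So $W=\Pi(P+\mathcal Q(W))$ has a solution by contraction, and $P'=(1-\Pi)(P+\mathcal Q(W))$. If $W$ is Hamiltonian then so is $iY$, and $e^{tY}$ is symplectic. The iterates of the contraction, starting from $0$, thus have all the remaining properties, and so does their limit.
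\end{proof}

\subsection{Reduction of the resonant part}\label{s52}

Fix a large regular $K$ and write $\bq=\bq(K)$. Fix also a number $0\le J\le K^2$ and vectors $k_j\in\Z^d$ with $|k_j|\le K^5$. The \emph{blocks} are the sets $\{|j|\le J\}$ and $\{\pm j\}$, $j>J$. A site is \emph{resonant} if $\sigma=\sigma'$, the indices $j,l$ lie in the same block, and
\[k\in\sigma(k_j-k_l)+\Z\bq .\]
The resonant sites form a symmetric set. Let $\E$ be the projection onto them.

Put $\mathcal R(\theta)=\diag(e^{i\sigma k_j\cdot\theta})$. To obtain $\E P$, one passes to $\mathcal R^{-1}P\mathcal R$ and deletes the entries with $\sigma\ne\sigma'$ or outside the blocks. One then averages over translations by the group $\{\bq\cdot\theta\in2\pi\Z\}$, and conjugates back. Therefore
\begin{equation}\label{pos}
a\le\Sigma P(\theta)\le a'\ \text{ for all real }\theta\quad\Longrightarrow\quad a\le\Sigma\,\E P(\theta)\le a'\ \text{ for all real }\theta .
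\end{equation}

Call a number \emph{tame} if it is at most $\exp(CK^{1/4})$.

\begin{Lemma}\label{floquet}
Let $T(\theta;\mu)=\E T$ be Hamiltonian and real analytic in $\mu$ on an interval $I'$. Suppose that $|T|_r\le M'$, that $1/M'\le\Sigma\partial_\mu T\le M'$ for real $\theta$, and that $M'$, $1/r$ and $|I'|$ are tame. Then there are symplectic matrices $G'(\theta;\mu)$, unitary for real $\theta$, and real analytic functions $\lambda_j(\mu)$, such that
\[G'\star(D+T)=\diag(\sigma\lambda_j),\qquad 1/M'\le\lambda_j'\le M' .\]
The numbers $\sup_j|\lambda_j-j^2|$ and $|G'^{\pm1}|_{r'}$ are tame, for some $r'$ with $1/r'$ tame.
\end{Lemma}

\begin{proof}
We work with the components $\sigma=+$; the others are obtained by conjugation. Fix a block. Let $e=0$ for the block $\{|j|\le J\}$, and $e=j^2$ for the block $\{\pm j\}$. On this block, $\mathcal R\star(D+T)=e+S(\bq\cdot\theta;\mu)$. Here $S(s;\mu)$ is a $2\pi$-periodic Hermitian matrix of size at most $3K^2$, and $1/M'\le\partial_\mu S\le M'$. Its norm is tame on $|\operatorname{Im}s|\le\min(r,K^{-5})$, uniformly over the blocks.

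Put $\delta=\bq\cdot\omega$, and let $X(s)$ solve $i\delta X'=SX$, $X(0)=1$. It is unitary for real $s$. By Rellich's theorem, a real analytic family of unitary matrices on an interval has real analytic eigenvalues and orthonormal eigenvectors (see \cite[II.6]{Ka}, applied locally to a Cayley transform). So we may write $X(2\pi)y_j=e^{-2\pi i\ell_j/\delta}y_j$, with $j$ in the block and $|\ell_j|\le|\delta|$ at one point of $I'$. We have
\[\partial_\mu X(2\pi)=-\frac i\delta X(2\pi)\int_0^{2\pi}X^{-1}(\partial_\mu S)X\,ds,\]
and consequently
\[\ell_j'=\frac1{2\pi}\int_0^{2\pi}\big((\partial_\mu S)Xy_j,Xy_j\big)\,ds\in[1/M',M'].\]
In particular $|\ell_j|$ is tame.

Let $\Phi(s)$ be the matrix with columns $e^{is\ell_j/\delta}X(s)y_j$. It is $2\pi$-periodic, unitary for real $s$, and satisfies $i\delta\Phi'=S\Phi-\Phi\diag(\ell_j)$. Thus $G'=\mathcal R\,\Phi(\bq\cdot\theta)$ gives the required form, with $\lambda_j=e+\ell_j$.

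Since $K$ is regular, $1/|\delta|$ is tame. Gronwall's inequality on vertical segments then gives $\|\Phi^{\pm1}\|\le C$ on a strip whose inverse width is tame. Since $|\bq|\le K^4$ and $|k_j|\le K^5$, the same holds for $G'^{\pm1}$ as a function of $\theta$. Passing to the norm $|\cdot|_{r'}$ on half that strip costs a factor $CK^8r'^{-d}$, which is tame.
\end{proof}

\subsection{The construction of $Z_{n+1}$ and $G_{n+1}$}

We now drop the index $n$ from $K,N,R,r,\kappa,\rho$. We write $X\lessdot Y$ for $X\le R^CY$, and we recall that $M\le R$. Referring to the two cases of Lemma \ref{scales}, put
\[\Gamma=\{k\cdot\omega:|k|\le2K\}\ \text{ in case (A)},\qquad \Gamma=\Z/q\ \text{ in case (B)}.\]
Let $\mathcal O$ be the set of $\mu\in I_n$ such that
\begin{equation}\label{Mel}
\dist\big(\lambda_j(\mu)+\lambda_l(\mu),\Gamma\big)\ge4\kappa\qquad\text{for all }j,l.
\end{equation}
Its measure is estimated in Section \ref{s54}. In case (B) we shall use the formula
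\begin{equation}\label{near}
k\cdot\omega=\frac{k_1p+k_2q}q+\frac{k_1(q\alpha-p)}q,\qquad\text{where }2K|q\alpha-p|=2K\exp(-K^{1/4})\le\rho .
\end{equation}

\begin{Lemma}\label{div}
Let $\mu\in\mathcal O$ and $J=K^2$. Then $|k\cdot\omega\pm\lambda_j|\ge\kappa$ for all $j$ and all $|k|\le K$. Moreover, the vectors $k_j$ of Section \ref{s52} can be chosen so that every nonresonant site with $|k|\le K$ has a divisor of modulus at least $\kappa$.
\end{Lemma}

\begin{proof}
For $|k|\le2K$, the number $k\cdot\omega$ is within $\kappa$ of $\Gamma$. So \eqref{Mel} takes care of the sites with $\sigma\ne\sigma'$. With $l=j$ and $2k$ in place of $k$, it also gives the first claim.

If $\sigma=\sigma'$ and $j,l$ lie in different blocks, the divisor has modulus at least $K^2-2R-CK\ge1$. By symmetry, it remains to consider $\sigma=\sigma'=+$ and $j,l$ in the same block.

\emph{Case (A).} Join two indices $j,l$ of the block if $|k\cdot\omega+\lambda_j-\lambda_l|<\kappa$ for some $|k|\le K$. In each connected component choose a root, and let $k_j$ be the sum of these vectors $k$ along a simple path from $j$ to the root. Then $|k_j|\le3K^3$, and the numbers $\lambda_j+k_j\cdot\omega$ of one component differ by at most $6K^2\kappa$.

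Suppose that $|k\cdot\omega+\lambda_j-\lambda_l|<\kappa$ and $|k|\le K$. Then $j,l$ lie in one component, and $k'=k-k_j+k_l$ satisfies $|k'|\le K^4$ and $|k'\cdot\omega|\le7K^2\kappa$. Since $K\le N^{20\beta}$, this is less than $\gamma(2K^4)^{-\tau}$. By \eqref{rank1} we get $k'\in\Z\bq$, so the site is resonant.

\emph{Case (B).} By \eqref{Mel} with $l=j$, we have $\dist(\lambda_j,\Z/q)\ge2\kappa$. Let $e$ be the integer attached to the block in the proof of Lemma \ref{floquet}. Choose integers $m_j$ such that
\[\lambda_j-e+m_j/q\in[2\kappa,\,1/q-2\kappa].\]
Then $|m_j|/q\le2K^4$. Choose $k_j$ with $k_j\cdot(p,q)=m_j$ and with first coordinate in $[0,q)$. This gives $|k_j|\le K^5$.

At a nonresonant site, the integer $(k-k_j+k_l)\cdot(p,q)$ is not zero. By \eqref{near}, the divisor is then the sum of a nonzero element of $\Z/q$, a difference of two points of $[2\kappa,1/q-2\kappa]$, and an error at most $\rho$. Its modulus is at least $3\kappa$.
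\end{proof}

Fix $\mu_*\in\mathcal O\cap I_{n+1}$. Let $G$ and $\Lambda=\diag(\sigma\lambda_j)$ be given by Definition \ref{approx}(c) at $\mu_*$. They stay fixed while $\mu$ ranges over the complex disc $\mathbb D=\{|\mu-\mu_*|<4\rho\}$. By (H1), (a) and Cauchy's estimate, $|\frac d{d\mu}L_\mu(Z_n)|_r\le CM$. Hence on $\mathbb D$,
\[G\star L_\mu(Z_n)=\Lambda+P(\mu),\qquad |P(\mu)|_r\lessdot\rho .\]

\medskip\noindent\emph{Step 1: the new approximate solution.} We have
\[G^{-1}\cF_\mu(Z_n+G\zeta)=(-i\partial_\omega+\Lambda)\zeta+\Psi(\zeta),\]
where
\[\Psi(\zeta)=G^{-1}\cF_\mu(Z_n)+P\zeta+G^{-1}\big[\cN(Z_n+G\zeta)-\cN(Z_n)-\partial_Z\cN(Z_n)G\zeta\big].\]
Here $|\Psi(0)|_r\lessdot\rho^4$, and $\Psi$ has Lipschitz constant $\lessdot\rho$ on the ball $|\zeta|_r\le\rho^{7/2}$. By Lemma \ref{div}, the operator $(-i\partial_\omega+\Lambda)^{-1}\mathcal T_K$ has norm at most $1/\kappa$. So
\[\zeta\mapsto-(-i\partial_\omega+\Lambda)^{-1}\mathcal T_K\Psi(\zeta)\]
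is a contraction of that ball. Its fixed point $\zeta$ is holomorphic on $\mathbb D$ and real for real $\mu$.

Put $Z_{n+1}=Z_n+G\zeta$. Then $|Z_{n+1}-Z_n|_r\le\rho^3$ and $\cF_\mu(Z_{n+1})=G(1-\mathcal T_K)\Psi(\zeta)$. By \eqref{tail},
\[|\cF_\mu(Z_{n+1})|_{r/2}\le e^{-rK/2}\le\rho_{n+1}^4 .\]
On $|\mu-\mu_*|<3\rho$, Cauchy's estimate gives
\[|\partial_\mu(Z_{n+1}-Z_n)|_r\le\rho^2,\qquad \Big|\frac d{d\mu}\big(L_\mu(Z_{n+1})-L_\mu(Z_n)\big)\Big|_r\lessdot\rho^2 .\]
This proves (a) and (b) at level $n+1$.

\medskip\noindent\emph{Step 2: the nonresonant terms.} On $\mathbb D$ we have $G\star L_\mu(Z_{n+1})=\Lambda+\tilde P(\mu)$ with $|\tilde P|_r\lessdot\rho$. Define $\E$ by the vectors $k_j$ of Lemma \ref{div} at $\mu_*$. Apply Lemma \ref{elim} to the nonresonant sites with $|k|\le K$. This gives
\[e^Y\star(\Lambda+\tilde P)=\Lambda+P',\qquad |Y|_r\lessdot\rho/\kappa,\qquad |\E P'-\E\tilde P|_r\lessdot\rho^2/\kappa .\]
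The matrix $P'-\E P'$ has only modes $|k|>K$, so $|P'-\E P'|_{r/2}\le e^{-rK/2}$.

For $\mu\in I_{n+1}$ and real $\theta$,
\[\Sigma\partial_\mu\tilde P=G^*\Big(\frac d{d\mu}\Sigma L_\mu(Z_{n+1})\Big)G\]
lies between $1/(9M)$ and $CM$. By \eqref{pos}, the same bounds hold for $\Sigma\partial_\mu\E\tilde P$. Cauchy's estimate gives $|\partial_\mu(\E P'-\E\tilde P)|_r\lessdot\rho/\kappa$. Hence
\[\frac1{10M}\le\Sigma\,\partial_\mu\E P'\le CM .\]

\medskip\noindent\emph{Step 3: the new frame.} Apply Lemma \ref{floquet} to $T=\Lambda-D+\E P'$ on $I_{n+1}$, and put $G_{n+1}=Ge^YG'$. Then
\[G_{n+1}\star L_\mu(Z_{n+1})=\diag(\sigma\lambda_j^{\rm new})+G'^{-1}(P'-\E P')G' .\]
The last term is at most a tame multiple of $e^{-rK/2}$ in the norm $|\cdot|_{r_{n+1}}$, hence at most $\rho_{n+1}$. The number $R_{n+1}=\exp(K^{3/10})$ exceeds all the tame bounds that occur. For real $\theta$, the matrix $G'$ is unitary and $\|e^{\pm Y}\|\le1+\rho^{2/3}$, so $\|G_{n+1}^{\pm1}\|\le3-\rho_{n+1}^{1/2}$. This proves (c).

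\subsection{Measure estimate}\label{s54}

It remains to show that $|I_n\setminus\mathcal O|\le1/N$. Each function $\lambda_j+\lambda_l$ has derivative in $[2/R,2R]$.

In case (A), condition \eqref{Mel} is automatic unless $|j|,|l|\le K$. So at most $CK^{d+2}$ intervals of length $4\kappa R$ are excluded. Since $K\le N^{20\beta}$, their total length is less than $1/N$.

In case (B) we use the following property of the high modes.

\begin{Lemma}\label{high}
In case (B), let $\mu\in I_n$ and $|j|,|l|\ge j_0\ge N$. Then
\[\dist(\lambda_j-\lambda_l,\Z/q)\lessdot1/j_0+\rho .\]
\end{Lemma}

\begin{proof}
Let $g(\theta)$ be the column of $G_n$ with index $(j,+)$, and let $T=L_\mu(Z_n)-D$. For real $\theta$, Definition \ref{approx}(c) gives $1/3\le\|g\|\le3$ and
\begin{equation}\label{col}
\|-i\partial_\omega g+(D-\lambda_j)g+Tg\|\le C\rho .
\end{equation}
Since $\|\partial_\omega g\|\lessdot1$ and $\|Tg\|\lessdot1$, we get $\|(D-\lambda_j)g\|\lessdot1$.

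Let $g_j\in\mathbb C^2$ consist of the components $(\pm j,+)$ of $g$. On all other components, the entries of $D-\lambda_j$ have modulus at least $|j|/2$. So these components have total norm $\lessdot1/j_0$, and $\|g_j\|\ge1/4$. By (H2) and \eqref{col},
\[\|-i\partial_\omega g_j+(j^2-\lambda_j+\eta)g_j\|\lessdot1/j_0+\rho,\]
where the real function $\eta=\eta(\theta)$ does not depend on $j$.

The same holds for $l$. In the equation for $f=g_j\otimes\overline{g_l}$ the function $\eta$ cancels:
\[\|-i\partial_\omega f+yf\|\lessdot1/j_0+\rho,\qquad y=(j^2-\lambda_j)-(l^2-\lambda_l).\]
We have $\|f(\theta)\|\ge1/16$ for all $\theta$. The modes $|k|>R^2$ of $f$ have total size at most $CR^2e^{-R}$. By Parseval's identity, some $k$ with $|k|\le R^2$ satisfies $|k\cdot\omega+y|\lessdot1/j_0+\rho$. The lemma follows from \eqref{near}, because $R^2\le K$ and $j^2-l^2\in\Z\subset\Z/q$.
\end{proof}

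Take $j_0=\lceil N^6\rceil$ and $j_1=j_0^2$. Suppose that \eqref{Mel} fails for a pair with $|j|\le|l|$. By Lemma \ref{high}, one of the following holds:
\begin{itemize}
\item $|j|,|l|\le j_1$ and $\dist(\lambda_j+\lambda_l,\Z/q)<4\kappa$;
\item $|j|\le j_0$ and $\dist(\lambda_j+\lambda_{j_1},\Z/q)\lessdot1/j_1$;
\item $\dist(2\lambda_{j_1},\Z/q)\lessdot1/j_0$.
\end{itemize}
Since $|I_n|\le R$, each of these functions is within distance $a$ of $\Z/q$ on a set of measure $\lessdot qa$. Using $q\le N^4$, we conclude that
\[|I_n\setminus\mathcal O|\lessdot N^4\Big(j_1^2\kappa+\frac{j_0}{j_1}+\frac1{j_0}\Big)\lessdot N^{-2}.\]
This is less than $1/N$, and Proposition \ref{step} is proved.\qed

\appendix
\section{Appendix: Proof of Lemma \ref{start}}

Here constants may depend on $V$. Equation \eqref{red} involves only $\Pi_0V$, so we assume $\la V\ra=0$. We write $K=K_0$, $A=\sqrt\mu$ and $A_0=\sqrt{\mu_0}$. The parameter ranges over the complex set $\dist(\mu,I)<\mu_0/2$, and $w_1,w_2$ are allowed to be complex. On this set,
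\begin{equation}\label{bj}
C^{-1}\le|b_j|\le CA_0^{1/2},\qquad |b_j|^{-2}\le\frac{C|j|}{A_0},\qquad \Big|\frac{b_l}{b_j}\Big|\le C\big(1+\big||j|-|l|\big|\big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Verification of (H1) and (H2).} If $|Z|_r<1$, then $|w|_r\le CA_0^{1/2}$, so the square root in \eqref{cm} is given by a convergent series. Apart from $-w_{xx}$, the right side of \eqref{red} is made of products, means and $c^{\pm1}$. Its derivative in $w$ is a sum of multiplication operators and of a bounded number of rank one operators, all of size at most $\mu_0^C$. Moreover,
\[\Omega_j-j^2=\mu+O(\mu_0^2/j^2),\qquad b_j^{\pm1}=1+O(\mu_0/j^2).\]
This gives (H1) and (H2) with $M=\mu_0^C$.

\medskip\noindent\emph{The approximate solution.} Put $\varepsilon=1/\mu$, $w=(f_1+if_2)/A$ and $m=\varepsilon f_3$. Then $c=A\chi$ with $\chi=(1-\varepsilon^2\la f_1^2+f_2^2\ra)^{1/2}$. Equations \eqref{red} and \eqref{cm} become
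\begin{align*}
\partial_\omega f_1+\partial_x^2f_2&=\varepsilon\Pi_0(f_3f_2)-\varepsilon^2\la f_3f_1\ra f_2/\chi,\\
\partial_x^2f_1-\partial_\omega f_2-f_3&=(\chi-1)f_3+\varepsilon\Pi_0(f_3f_1)-\varepsilon^2\la f_3f_1\ra f_1/\chi,\\
2f_1+V&=\varepsilon f_3-2(\chi-1)f_1-\varepsilon\Pi_0(f_1^2+f_2^2).
\end{align*}
Let $\mathcal A_s$ be the algebra with norm $\sum|\hat g(k,j)|e^{s(|k|+|j|)}$, and fix $s>0$ with $V\in\mathcal A_{3s}$. We project the system onto the modes with $|k|+|j|\le K$ and $j\ne0$.

The linear operator on the left is triangular: one finds $f_1$, then $f_2$, then $f_3$. On these modes its inverse has norm at most $CK^2$. The solution with zero right sides is bounded in $\mathcal A_{2s}$ uniformly in $K$, because $V\in\mathcal A_{3s}$. On bounded sets of $\mathcal A_{2s}$, the right sides and their derivatives are $O(1/\mu_0)$. Since $K^2/\mu_0$ is small, a contraction solves the projected system. The solution is bounded in $\mathcal A_{2s}$, holomorphic in $\mu$, and real for real $\mu$.

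The terms discarded by the projection are $O(e^{-sK})$ in $\mathcal A_s$. Let $Z_1$ correspond to $w=(f_1+if_2)/A$, and let $r_0=s/2$. The function $m$ defined by \eqref{cm} equals $\varepsilon f_3+O(e^{-sK})=O(1/\mu_0)$ in $\mathcal A_s$. Also
\[|Z_1|_{r_0}\le CA_0^{-1/2},\qquad |\cF_\mu(Z_1)|_{r_0}\le\mu_0^Ce^{-sK}\le\rho_1^4 .\]
With Cauchy's estimate in $\mu$, this proves (a).

\medskip\noindent\emph{The linearization.} The matrix $\Sigma L_\mu(Z_1)$ is the Hessian of $h$ in the variables $Z$. For a variation $y=y_1+iy_2$ of $w$,
\[d^2h[y,y]=2\la|y_x|^2\ra+\la(dm[y])^2\ra+\la m\,d^2m[y,y]\ra .\]
We have $c=A+O(A_0^{-3})$, $dc=O(A_0^{-2})$ and $d^2m=O(1)$. Hence
\[dm[y]=2Ay_1+\frac2A\Pi_0(f_1y_1+f_2y_2)+O(A_0^{-3})y,\]
and therefore
\[d^2h[y,y]=2\la|y_x|^2\ra+4\mu\la y_1^2\ra+8\la f_1y_1^2+f_2y_1y_2\ra+O(\mu_0^{-1}).\]
The last term stands for a quadratic form whose matrix has that size in the norm $|\cdot|_{r_0}$.

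Now substitute $y_1=b^{-1}\zeta_1$ and $y_2=b\zeta_2$. The first two terms give $\Omega=\diag(\Omega_j)$. The third is bounded, by \eqref{bj} and the analyticity of $f_1,f_2$. The fourth is $O(1/A_0)$. Thus
\[L_\mu(Z_1)=\Sigma\Omega+P,\qquad |P|_{r_0}\le C .\]
For $\mu\in I$, Cauchy's estimate gives $|\partial_\mu P|_{r_0}\le C/\mu_0$, whereas
\begin{equation}\label{Om}
\frac1{CA_0}\le\partial_\mu\Omega_j=\frac{|j|}{\sqrt{j^2+2\mu}}\le1 .
\end{equation}
This proves (b).

The matrix $P$ is not small, but its \emph{block part} is. By this we mean the entries with $\sigma=\sigma'$ and $|j|=|l|$. They are obtained by restricting the quadratic form to the modes $\pm j$ and taking its part invariant under $(\zeta_1,\zeta_2)\mapsto(-\zeta_2,\zeta_1)$. On these modes $y_1y_2=\zeta_1\zeta_2$, which changes sign, so $f_2$ does not contribute. Since $\la f_1\ra=0$, the term $b_j^{-2}\la f_1\zeta_1^2\ra$ involves only the Fourier coefficients $\pm2j$ of $f_1$. By \eqref{bj} it is $O(1/A_0)$, uniformly in $j$. So the block part of $P$ has norm at most $C/A_0$.

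\medskip\noindent\emph{The frame.} We have $\operatorname{Re}\Omega_j\ge A_0/C$. For $|j|\ne|l|$,
\[|\Omega_j-\Omega_l|=\frac{|j^2-l^2|\,|j^2+l^2+2\mu|}{|\Omega_j+\Omega_l|}\ge\frac{A_0}C .\]
Since $K/A_0$ is small, all sites with $|k|\le K$ outside the block part have divisors of modulus at least $A_0/C$. Lemma \ref{elim}, with $\epsilon=C$, gives $Y$ with $|Y|_{r_0}\le C/A_0$ and
\[e^Y\star(\Sigma\Omega+P)=\Sigma\Omega+B+P'' .\]
Here $B$ equals its block part and $|B|_{r_0}\le C/A_0$. The matrix $P''$ is bounded and has only modes $|k|>K$.

Next apply Lemma \ref{elim} to $\Sigma\Omega+B$, block by block, removing the modes $|k|\le K$ with $k\notin\Z\bq(K)$. The divisors are the numbers $k\cdot\omega$. By \eqref{rank1} their moduli are at least $\gamma(2K^4)^{-\tau}$, which exceeds $K^4/A_0$ because $A_0\ge K^{4\tau+5}$. We obtain $Y'$ with $|Y'|_{r_0}\le C/K^4$, and a new block part $B'$ with $|B'|_{r_0}\le C/A_0$.

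Let $\E$ be defined by $J=0$ and $k_j=0$. By \eqref{tail},
\[(e^Ye^{Y'})\star L_\mu(Z_1)=\Sigma\Omega+\E B'+P''',\qquad |P'''|_{r_0/2}\le Ce^{-r_0K/2}.\]
All these matrices are holomorphic for $\dist(\mu,I)<\mu_0/2$. Hence $|\partial_\mu\E B'|_{r_0}\le C/A_0^3$ on $I$. By \eqref{Om}, the matrix $T=\Sigma\Omega-D+\E B'$ satisfies the hypotheses of Lemma \ref{floquet} with $M'=C\mu_0$, which is tame.

Take $G_1=e^Ye^{Y'}G'$. As in Step 3 of Section 5.3, its norms are below $R_1$, the remainder is below $\rho_1$, and $\|G_1^{\pm1}\|\le2$ for real $\theta$. This proves (c), and with it Lemma \ref{start}.\qed

\begin{thebibliography}{99}
\bibitem{AFK} A. Avila, B. Fayad, R. Krikorian, A KAM scheme for $SL(2,\R)$ cocycles with Liouvillean frequencies, Geom. Funct. Anal. 21 (2011).
\bibitem{BB} M. Berti, P. Bolle, Quasi-periodic solutions with Sobolev regularity of NLS on $\T^d$ with a multiplicative potential, J. Eur. Math. Soc. 15 (2013).
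\bibitem{BFMT} R. Bianchini, L. Franzoi, R. Montalto, S. Terracina, Large amplitude quasi-periodic traveling waves in two dimensional forced rotating fluids, Comm. Math. Phys. 406 (2025).
\bibitem{Bo} J. Bourgain, Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations, Ann. of Math. 148 (1998).
\bibitem{CW} W. Craig, C. E. Wayne, Newton's method and periodic solutions of nonlinear wave equations, Comm. Pure Appl. Math. 46 (1993).
\bibitem{E1} L. H. Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation, Comm. Math. Phys. 146 (1992).
\bibitem{E2} L. H. Eliasson, Almost reducibility of linear quasi-periodic systems, Proc. Sympos. Pure Math. 69 (2001).
\bibitem{EK} L. H. Eliasson, S. B. Kuksin, KAM for the nonlinear Schr\"odinger equation, Ann. of Math. 172 (2010).
\bibitem{FM} L. Franzoi, A. Maspero, Reducibility for a fast-driven linear Klein--Gordon equation, Ann. Mat. Pura Appl. 198 (2019).
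\bibitem{HY} X. Hou, J. You, Almost reducibility and non-perturbative reducibility of quasi-periodic linear systems, Invent. Math. 190 (2012).
\bibitem{Ka} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.
\bibitem{Ku} S. B. Kuksin, Hamiltonian perturbations of infinite-dimensional linear systems with an imaginary spectrum, Funct. Anal. Appl. 21 (1987).
\bibitem{LZ} M. Levi, E. Zehnder, Boundedness of solutions for quasiperiodic potentials, SIAM J. Math. Anal. 26 (1995).
\bibitem{Mo} G. R. Morris, A case of boundedness in Littlewood's problem on oscillatory differential equations, Bull. Austral. Math. Soc. 14 (1976).
\bibitem{WCS} F. Wang, H. Cheng, J. Si, Response solution to ill-posed Boussinesq equation with quasi-periodic forcing of Liouvillean frequency, J. Nonlinear Sci. 30 (2020).
\bibitem{WYZ} J. Wang, J. You, Q. Zhou, Response solutions for quasi-periodically forced harmonic oscillators, Trans. Amer. Math. Soc. 369 (2017).
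\bibitem{Wa} C. E. Wayne, Periodic and quasi-periodic solutions of nonlinear wave equations via KAM theory, Comm. Math. Phys. 127 (1990).
\bibitem{XYZ} X. Xu, J. You, Q. Zhou, Quasi-periodic solutions of NLS with Liouvillean frequency, arXiv:1707.04048; Anal. PDE 14 (2021).
\end{thebibliography}

\end{document}
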